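# Limit equilibrium payoffs in stochastic games with communication and arbitrary monitoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the payoffs that patient players can sustain in a finite stochastic game with a mediator. States are public. Signals about actions may be public or private, and no rank, identifiability or support condition is imposed. We assume that an undetectable deviation does not affect the other players' payoffs, which holds whenever players observe their own payoffs. Under full dimensionality, the set of sequential equilibrium payoffs available from every initial state converges to an explicit set, cut out by the values of zero-sum stochastic games. In irreducible games this set is the limit from each state. It depends on which deviations can be told apart, and not on the amount of noise. As a consequence, public monitoring structures are ranked by garblings with weights of arbitrary sign, and undominated limit payoffs of irreducible games are first best. For generic transition laws and equally many actions per player, the folk theorem holds even if the state is the only signal.

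**Keywords:** Communication equilibrium, folk theorem, garbling, private monitoring, stochastic games

**JEL Classification Numbers:** C72, C73, D82

## 1. Introduction

This paper asks how the monitoring structure of a stochastic game limits what patient players can achieve. Kim and Obara (2025) study this question for public signals and perfect public equilibrium (PPE). They show that the limit payoff set is monotone in an order called weighted garbling, and that less noise can strictly reduce the cost of incentives.

Two issues remain. Signals are often private, and Kim and Obara name private monitoring as a direction for future work. Also, PPE is a restriction on behavior, so a loss incurred in every PPE may be due either to the monitoring structure or to that restriction. To separate the two, we consider all equilibria and let the players communicate through a mediator, who observes no actions and makes no payments.

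Our main result, Theorem 1, characterizes the limit payoff set for arbitrary finite signals. It is the set
$$\mathcal H=\{v:\lambda\cdot v\le k(\lambda)\text{ for all }\lambda\ne0\},$$
where $k(\lambda)$ is a long-run value of an explicit zero-sum stochastic game. In that game the mediator recommends actions, and an opponent chooses deviations that cannot be detected or cannot be attributed to a particular player. Likelihood ratios, which determine the cost of incentives in PPE, play no role.

Three consequences follow.

1. The nonnegative weights in weighted garbling can be replaced by weights of arbitrary sign (Theorem 2). Thus any invertible noise is asymptotically free.
2. In irreducible games, every undominated point of $\mathcal H$ is first best (Theorem 3). The inefficiency found by Radner, Myerson and Maskin (1986) disappears under every monitoring structure with observed payoffs.
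3. With at least two states and equally many actions per player, the folk theorem holds for generic transitions under *every* monitoring structure (Corollary 1). The asymptotic value of monitoring is then zero.

Two ideas drive the proof. The first is a decomposition valid for all monitoring structures. For any two players $i$ and $j$, every function of the mediator's data is the sum of a payment that rewards $i$ for obedience and a statistic about which $j$ learns nothing. The randomness in the total cost of incentives can therefore be hidden from a chosen player and averaged over time. The second idea is to pass this role from one player to the next. The mediator gives up exact incentives only after an event that every affected player regards as almost impossible.

The result needs communication, full dimensionality, and the assumption on undetectable deviations stated in the abstract. With four or more players and rational probabilities, cheap talk can replace the mediator if the solution concept is Nash equilibrium.

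**Related Literature**

Kandori (1992) and Kim (2019) compare monitoring structures at a fixed discount factor. Hörner, Sugaya, Takahashi and Vieille (2011, henceforth HSTV) characterize limit PPE payoffs in stochastic games, extending Fudenberg and Levine (1994). HSTV and Fudenberg and Yamamoto (2011) prove folk theorems under the rank conditions of Fudenberg, Levine and Maskin (1994). We borrow from this work the use of directional scores and of self-generation in blocks.

The form of $\mathcal H$ comes from Renault and Tomala (2004). Building on Lehrer (1992), they characterize communication equilibrium payoffs of *undiscounted repeated* games in terms of undetectable and indistinguishable deviations. With discounting, Tomala (2009) treats a recursive subclass of communication equilibria. Rahman and Obara (2010) and Rahman (2014) use secret recommendations under identifiability conditions. Sugaya (2022) proves a folk theorem for repeated games without communication, also under identifiability conditions.

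The closest work known to us is the working paper of Sugaya (2017). We understand it to give a limit characterization of the present kind for discounted repeated games with a mediator and observed own payoffs. We have not been able to consult its text, and we claim no priority for the one-state case. Our contribution is the characterization for stochastic games, where deviations also move the state, and its consequences for the value of monitoring.

Saving on punishments by keeping a player ignorant of her score is an idea of Abreu, Milgrom and Pearce (1991), Compte (1998), Kandori and Matsushima (1998) and Kandori (2003). Our decomposition shows that the required ignorance can always be arranged. The order we call signed garbling is the column space order that Xia (2025) studies in static moral hazard.

Section 2 sets up the model and Section 3 defines the relevant deviations. Section 4 contains the characterization, and Section 5 applies it to the value of monitoring. Section 6 removes the mediator, and Section 7 concludes.

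## 2. Model

The set of players is $I=\{1,\dots,N\}$, with $N\ge2$. The state set $S$, the action sets $A_i$ and the signal sets $Y_i$ are finite. At state $s$, the action profile $a$ yields payoffs $u(s,a)\in\mathbb R^N$, and the next state $t$ has law $q(\cdot|s,a)$.

A *monitoring structure* $\Pi$ specifies the joint law $p(t,y|s,a)$ of the next state and the signal profile, with marginal $q$ on $S$. Player $i$ observes the states, her own actions and her own signals. The structure is *public* if all players always receive the same signal. Players maximize the expectation of $(1-\delta)\sum_{n\ge1}\delta^{n-1}u_i(s^n,a^n)$. The game is *irreducible* if every pure stationary action profile induces an irreducible chain on $S$.

A *mediator* observes the states and follows a fixed randomized rule. It sends each player a private message at the start of each period and receives a private report at the end. The message and report sets of each period are finite. Let $E^\delta(s)$ be the set of sequential equilibrium payoffs from state $s$, over all mediators. Let $\bar E^\delta(s)\supseteq E^\delta(s)$ be the corresponding set for Nash equilibrium.

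We use the revelation principle for Nash equilibrium (Forges 1986; Myerson 1986). Every point of $\bar E^\delta(s)$ is attained by a *direct* mediator, who recommends actions and asks for signals, with obedient and truthful players. The direct mediator simulates the original one together with the equilibrium strategies, and any deviation against it can be copied in the original game. The same argument applies to $\varepsilon$-equilibria.

## 3. Comparison of Monitoring Structures

### 3.1 Undetectable and Indistinguishable Deviations

Fix a state $s$. A *plan* $b$ of player $i$ consists of an action $a(b)$ and a reporting rule $\psi_b:S\times Y_i\to Y_i$. Let $B_i$ be the finite set of plans. We identify an action with the plan that takes it and reports truthfully.

For a profile of plans $b$, let $p(t,m|s,b)$ be the law of the next state and the reports, and let $u(s,b)$ be the payoff vector. Both extend to independent lotteries over plans. The *footprint* of $b\in B_i$ is the vector
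$$P_i(b)=\big(p(t,m|s,b,r_{-i})\big)_{t,\,m,\,r_{-i}\in A_{-i}}.$$
The footprint of a lottery is the average footprint of its plans.

The law $p(\cdot|s,b_i,b_{-i})$ is the image of $p(\cdot|s,b_i,a(b_{-i}))$ under the other players' reporting rules. Hence lotteries with equal footprints induce the same law of $(t,m)$ against *all* plans of the others.

**Definition 1.** A lottery $\beta\in\Delta(B_i)$ is a *mimic* of $r_i\in A_i$ if it has the same footprint as $r_i$. A *manipulation* is a map $d_i:A_i\to\Delta(B_i)$. It is *undetectable* if $d_i(r_i)$ is a mimic of $r_i$ for every $r_i$. A family $(d_i)_{i\in J}$ is *indistinguishable* if, for every $r\in A$, the law $p(\cdot|s,d_i(r_i),r_{-i})$ is the same for all $i\in J$.

**Assumption 1 (No hidden externalities).** If $\beta$ is a mimic of $r_i$ at $s$, then $u_j(s,\beta,r_{-i})=u_j(s,r)$ for all $j\neq i$ and all $r_{-i}$.

Either of the following conditions implies Assumption 1.

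- *Observed payoffs.* Each $u_j(s,a)$ is the expectation of a realized payoff $g_j(s,a_j,t,y_j)$. The monitoring structure is arbitrary. The assumption holds because a mimic by $i$ preserves the law of $(t,y_j)$.
- *Detectability.* Every mimic of $r_i$ takes the action $r_i$ with probability one. The payoffs are arbitrary.

Suppose Assumption 1 holds and each $j\ne i$ uses a mimic $\beta_j$ of $r_j$. Replacing the mimics one at a time gives
$$p(\cdot|s,b,\beta_{-i})=p(\cdot|s,b,r_{-i}),\qquad u_i(s,b,\beta_{-i})=u_i(s,b,r_{-i}),\qquad\forall b\in B_i.\tag{1}$$

### 3.2 Signed Garbling

For a public structure, let $y$ denote the common signal.

**Definition 2.** Let $\Pi$ and $\Pi'$ be public structures with the same transition law. Then $\Pi$ is a *signed garbling* of $\Pi'$ if there are real numbers $\Gamma_s(t,y|t',y')$ such that
$$p(t,y|s,a)=\sum_{t',y'}\Gamma_s(t,y|t',y')\,p'(t',y'|s,a),\qquad\forall s,a,t,y.$$

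Weighted garbling is the case $\Gamma_s\ge0$. Dropping the sign restriction matters. For example, if the signal is replaced by a uniform draw with probability $0.99$, the old and new structures are signed garblings of each other.

## 4. The Limit Equilibrium Payoff Set

### 4.1 Scores

Fix $\lambda\in\mathbb R^N\setminus\{0\}$. Let $I_+=\{i:\lambda_i>0\}$ and $I_-=\{i:\lambda_i<0\}$. Let $D_s(\lambda)$ be the polytope of families $d=(d_i)_{i\in I_-}$ such that, at state $s$,

- each $d_i$ is undetectable, if $I_+\ne\emptyset$;
- the family is indistinguishable, if $I_+=\emptyset$.

Let $p^d(\cdot|s,r)$ be the law of $(t,m)$ that the members of $d$ induce. When $I_+\neq\emptyset$, this is $p(\cdot|s,r)$. For $\mu\in\Delta(A)$ and $h\in\mathbb R^S$, put
$$\phi_s(\mu,d;h)=\sum_r\mu(r)\Big[\sum_{i\in I_+}\lambda_iu_i(s,r)+\sum_{i\in I_-}\lambda_iu_i(s,d_i(r_i),r_{-i})+\sum_{t,m}p^d(t,m|s,r)h(t)\Big]$$
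and
$$\Phi_\lambda h(s)=\max_{\mu\in\Delta(A)}\ \min_{d\in D_s(\lambda)}\phi_s(\mu,d;h).$$

This is the Shapley operator of a finite zero-sum stochastic game, the *auxiliary game*. The maximizer chooses $r$, the minimizer chooses a vertex of $D_s(\lambda)$, and the stage payoff is $\phi_s(r,d;0)$. The game has a normalized discounted value $V_\delta(s;\lambda)$ and stationary optimal strategies (Shapley 1953). Define
$$k(\lambda)=\sup_{h\in\mathbb R^S}\ \min_{s\in S}\,\big[\Phi_\lambda h(s)-h(s)\big],\qquad \mathcal H=\bigcap_{\lambda\ne0}\{v:\lambda\cdot v\le k(\lambda)\}.$$

**Lemma 1.** *For every $\lambda\ne0$:*

1. *If $v$ is an $\varepsilon$-Nash equilibrium payoff from $s$ for some mediator, then $\lambda\cdot v\le V_\delta(s;\lambda)+\varepsilon\|\lambda\|_1$.*
2. *$\min_sV_\delta(s;\lambda)\le k(\lambda)$ for every $\delta$, and $\min_sV_\delta(s;\lambda)\to k(\lambda)$ as $\delta\to1$.*
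3. *If the game is irreducible, then $V_\delta(s;\lambda)\to k(\lambda)$ for every $s$.*

*Proof.* See Appendix A.1. ∎

In particular, $k$ is finite and $\mathcal H$ is compact and convex.

### 4.2 Main Result

Limits of sets are taken in Hausdorff distance.

**Theorem 1.** *Consider any finite stochastic game and any monitoring structure.*

1. *For every $\delta$, $\bigcap_s\bar E^\delta(s)\subseteq\mathcal H$.*
2. *If Assumption 1 holds and $\mathcal H$ has nonempty interior, then $\lim_{\delta\to1}\bigcap_sE^\delta(s)=\mathcal H$.*
3. *If, in addition, $V_\delta(s;\lambda)\to k(\lambda)$ for all $s$ and $\lambda$, then for every $s$,*
$$\lim_{\delta\to1}E^\delta(s)=\lim_{\delta\to1}\bar E^\delta(s)=\mathcal H.$$
*This applies in particular to irreducible games.*

Under the hypotheses of part 3, Lemma 1 also shows that $\varepsilon$-equilibria give the same limit when $\varepsilon\to0$ as $\delta\to1$. Exact incentives therefore cost nothing asymptotically.

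The next example shows that $\mathcal H$ can be smaller than the set of feasible and individually rational payoffs.

**Example 1.** There is one state. Players 1 and 2 choose $a_1,a_2\in\{0,1\}$, and player 3 chooses $a_3\in\{1,2\}$. The payoffs are $u_i=a_i\mathbf 1\{a_3\ne i\}$ for $i=1,2$, and $u_3=a_1\oplus a_2$, the parity of the first two actions. The public signal reveals $a_3$ and reports the parity with error probability $\eta<1/2$. Detectability holds, and all minmax payoffs are zero.

The only indistinguishable manipulations that change actions are those in which players 1 and 2 each reverse their recommendation with one common probability. Either obeying or reversing gives these two players a total of at least $1/2$. Hence $k(-c_1,-c_2,0)=-\min(c_1,c_2)/2$ for $c_1,c_2>0$, and
$$\mathcal H=\{v: v_1,v_2\ge0,\ \ 1/2\le v_1+v_2\le1,\ \ 0\le v_3\le1\}.$$
The feasible and individually rational vector $0$ is excluded. The set does not depend on $\eta$.

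The rest of this section proves Theorem 1, with Assumption 1 in force.

### 4.3 Enforcing Instructions and Hiding Statistics

We fix a state and omit it from the notation.

A *protocol* consists of a full-support distribution $\mu\in\Delta(A)$ and a mimic $\beta_i(\cdot|r_i)$ of each action $r_i$ of each player. The mediator draws $r$ from $\mu$ and then draws the plans $b_i$ independently from $\beta_i(\cdot|r_i)$. It sends player $i$ the *instruction* $\ell_i=(r_i,b_i)$. She *obeys* by carrying out $b_i$.

Let $L_i$ be the set of her instructions that have positive probability. The law $\nu$ of $\ell$ has full support on $L=\prod_iL_i$. The mediator sees an outcome in $\Omega=L\times S\times\prod_iY_i$. Under obedience its law is
$$\rho(\ell,t,m)=\nu(\ell)\,p(t,m|b).$$

A *payment* is a real function on $\Omega$. Payments will later be delivered through continuation payoffs. The *flow* of a payment to a player is her expected stage payoff plus payment when all obey.

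Suppose that player $i$ receives $\ell_i$ and uses plan $b'$ while the others obey. By (1), her expected stage payoff is
$$U_i(b'|r_i)=\sum_{r_{-i}}\mu(r_{-i}|r_i)\,u_i(a(b'),r_{-i}).$$
Write $\mathbb E[x|\ell_i,b']$ for her expected payment. Call $b'$ a *twin* at $\ell_i=(r_i,b_i)$ if
$$P_i(b')=P_i(b_i)\quad\text{and}\quad U_i(b'|r_i)=U_i(b_i|r_i).$$
A payment $x$ *strictly enforces* her instructions if, at every $\ell_i$, the maximizers of $U_i(b'|r_i)+\mathbb E[x|\ell_i,b']$ are exactly the twins.

**Lemma 2.** *Let $\mu$ have full support. For each $i$ there are mimics $\beta_i(\cdot|r_i)$ and a payment $x_i^0(\ell_i,r_{-i},t,m)$ such that:*

1. *$\beta_i(\cdot|r_i)$ maximizes $U_i(\cdot|r_i)$ among the mimics of $r_i$;*
2. *$x_i^0$ strictly enforces $i$'s instructions, whichever mimics are used for the other players.*

*The mimic and payments associated with $r_i$ depend on $\mu$ only through $\mu(\cdot|r_i)$.*

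*Proof.* Fix $r_i$ and consider the polyhedron
$$\operatorname{conv}\{(P_i(b),U_i(b|r_i)):b\in B_i\}-\{0\}\times\mathbb R_+.$$
Its highest point with first coordinate $P_i(r_i)$ is a convex combination of vertices. Each vertex comes from a plan, and the weights of the combination define $\beta_i(\cdot|r_i)$.

Each vertex is the unique maximizer over the polyhedron of a linear functional. The last coefficient of that functional is positive, since the polyhedron is unbounded downward. So for each plan $b_i$ that is used, there is a vector $\theta$ such that $U_i(b'|r_i)+\theta\cdot P_i(b')$ is maximized exactly by the twins. Set
$$x_i^0(\ell_i,r_{-i},t,m)=\theta(t,m,r_{-i})/\mu(r_{-i}|r_i).$$
By (1), $\mathbb E[x_i^0|\ell_i,b']=\theta\cdot P_i(b')$. ∎

Given a protocol, let $C_i$ be the polyhedral cone of payments under which obedience maximizes $i$'s expected payment:
$$C_i=\{x:\mathbb E[x|\ell_i,b']\le\mathbb E[x|\ell_i,b_i]\ \text{ for all }\ell_i\in L_i,\ b'\in B_i\}.$$

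A function $z$ on $\Omega$ is *hidden from $j$* if the following holds for every $\ell_j$, every plan $b'$ with $P_j(b')=P_j(b_j)$, and every $(t,y_j)$:
$$\sum_{\ell_{-j},\,m_{-j}}\nu(\ell)\;p(t,y_j,m_{-j}|a(b'),b_{-j})\;z\big(\ell,t,\psi_{b'}(t,y_j),m_{-j}\big)=0.\tag{2}$$
In words, $z$ has mean zero given everything $j$ sees, even if she switches to a more informative plan with the same footprint. These functions form a linear space $Z_j$, and each has mean zero under $\rho$.

**Lemma 3 (Decomposition).** *For every protocol and all $i\ne j$, $\;C_i+Z_j=\mathbb R^\Omega$.*

The idea is as follows. If the lemma failed, some deviation of $i$ would multiply the probability of each observation of $j$ by a factor that does not depend on $i$'s instruction. But when $i$ is already told to take the action that makes an observation most likely, she cannot make it more likely. So no observation gains probability, and therefore none loses any.

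*Proof.* **Step 1: maximal actions.** For $b\in B_j$, define the nonnegative vector
$$\pi(b,t,m_j)=\big(p(t,m_j,y_{-j}|b,a_{-j})\big)_{y_{-j},\,a_{-j}}.$$
For an action $a_j$, let $\Psi(a_j)=\sum_{t,y_j}\|\pi(a_j,t,y_j)\|_2$. If $\beta$ is a mimic of $r_j$, then
$$\pi(r_j,t,m_j)=\sum_b\beta(b)\sum_{y_j:\,\psi_b(t,y_j)=m_j}\pi(a(b),t,y_j).\tag{3}$$
The triangle inequality gives $\Psi(r_j)\le\sum_b\beta(b)\Psi(a(b))$. Call $r_j$ *maximal* if equality holds for all its mimics. We need two facts.

(M1) *Every action has a mimic that uses only maximal actions.*

Choose a mimic that maximizes $\sum_b\beta(b)\Psi(a(b))$. Suppose it uses a plan $b$ whose action is not maximal. Replace $b$ by a mimic of $a(b)$ with a larger mean of $\Psi$, and apply $\psi_b$ to the resulting report. The footprint is unchanged and the objective increases, which is a contradiction.

(M2) *Let $r_j$ be maximal, let $b$ be used by a mimic of $r_j$, and let $P_j(b')=P_j(b)$. Then $\pi(a(b'),t,y_j)$ is a multiple of $\pi(b,t,\psi_{b'}(t,y_j))$.*

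Moving the weight of $b$ to $b'$ gives another mimic of $r_j$. For this mimic, the triangle inequality in (3) is an equality. So the vectors $\pi(a(b'),t,y_j)$ with $\psi_{b'}(t,y_j)=m_j$ lie on one ray. Their sum is $\pi(b',t,m_j)=\pi(b,t,m_j)$, which proves (M2).

**Step 2: separation.** Suppose that the polyhedral cone $C_i+Z_j$ is not the whole space. Then some nonzero vector $\Delta\in\mathbb R^\Omega$ is orthogonal to $Z_j$ and has nonpositive inner product with every element of $C_i$. By Farkas' lemma,
$$\Delta(\ell,t,m)=\nu(\ell)\,G(t,m|\ell_i,b_{-i}),$$
where
$$G(t,m|\ell_i,b_{-i})=\sum_{b'\in B_i}c(\ell_i,b')\big[p(t,m|b',b_{-i})-p(t,m|b_i,b_{-i})\big]$$
for some coefficients $c\ge0$. This formula defines $G$ for arbitrary plans $b_{-i}$.

Fix $(\ell_j,t,m_j)$ with $r_j$ maximal. Consider the slice of $\Omega$ with these coordinates. By (M2), the weights that (2) places on this slice are always a multiple of $\rho$. Thus every function supported on the slice with zero $\rho$-mean belongs to $Z_j$. It follows that $\Delta$ is a multiple of $\rho$ on the slice. That is, there is a number $\kappa=\kappa(\ell_j,t,m_j)$ with
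$$G(t,m|\ell_i,b_{-i})=\kappa\,p(t,m|b_i,b_{-i})\qquad\text{for all }\ell_{-j},\ m_{-j}.\tag{4}$$

**Step 3: a maximum principle.** Fix also the instructions of the players other than $i$ and $j$. Let $f(a_i)$ be the probability of $(t,m_j)$ when $i$ takes $a_i$ and the others obey. This does not depend on $i$'s reporting rule. Summing (4) over $m_{-j}$ gives
$$\sum_{b'}c(\ell_i,b')\big[f(a(b'))-f(a(b_i))\big]=\kappa f(a(b_i))\qquad\text{for all }\ell_i.$$
Since $f(r_i)=\sum_b\beta_i(b|r_i)f(a(b))$ for every $r_i$, the maximum of $f$ over $A_i$ is attained at $a(b_i)$ for some instruction $\ell_i$. At that instruction the left side is nonpositive. So either $\kappa\le0$ or $f\equiv0$.

In both cases (4) gives $G(t,m|\ell_i,b_{-i})\le0$ for all $\ell_i$ and $m_{-j}$. This holds for every $(t,m_j)$, and $G$ sums to zero over $(t,m)$. Therefore $G(\cdot|\ell_i,b_{-i})=0$ whenever $r_j$ is maximal.

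**Step 4: the other actions.** Keep the instructions of all players other than $j$ fixed. Averaging over $\beta_j(\cdot|r_j)$ shows that $G$ vanishes when $j$ takes a maximal action and reports truthfully. Applying a reporting rule to the zero measure gives the zero measure, so $G$ vanishes for every plan of $j$ whose action is maximal.

By (M1), $G$ then vanishes for every action of $j$, and hence for every plan of $j$. Thus $\Delta=0$, a contradiction. ∎

### 4.4 Attaining the Scores

We first construct payments for a single period at each state.

**Lemma 4.** *Suppose $\lambda\cdot v<k(\lambda)$. There are $h\in\mathbb R^S$ and $J\subseteq I$ with the following property. At each state $s$ there are a protocol, payment vectors $(\xi_s^j)_{j\in J}$ and $\zeta_s$, and functions $z_s^j$ hidden from $j$ for $j\in J$, such that:*

(a) *$\xi_s^j$ strictly enforces every player's instructions, has flow $v$, and satisfies*
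$$\lambda\cdot\xi_s^j\le h(t)-h(s)+z_s^j;$$

(b) *$\lambda\cdot\zeta_s\le h(t)-h(s)$;*

(c) *under $\zeta_s$, no player $i$ can obtain an expected stage payoff plus payment above $v_i$ by a unilateral change of plans, and each $i\notin J$ obtains $v_i$ by obeying.*

*Proof.* Choose $h$ with $\Phi_\lambda h(s)>\lambda\cdot v+h(s)$ for all $s$. Fix $s$.

**Case 1: $\lambda$ has at least two nonzero coordinates.** By continuity, some full-support $\mu$ satisfies
$$\min_{d\in D_s(\lambda)}\phi_s(\mu,d;h)\ge\lambda\cdot v+h(s).\tag{5}$$
Take the protocol and the payments $x^0$ of Lemma 2. Let $u^*$ be the expected stage payoff vector under obedience.

The family $(\beta_i)_{i\in I_-}$ is undetectable, so it belongs to $D_s(\lambda)$. Also $u_i^*\ge u_i(s,\mu)$ for every $i$, because $r_i$ is a mimic of itself. Hence (5) gives
$$\lambda\cdot u^*+\mathbb E\,h(t)\ge\lambda\cdot v+h(s).\tag{6}$$

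If $I_+\neq\emptyset$, let $J$ consist of one member of $I_+$, the same at all states. Otherwise let $J=I_-$.

For $j\in J$, choose $i\ne j$ with $\lambda_i\ne0$. Apply Lemma 3 to the function $(h(t)-\lambda\cdot x^0)/\lambda_i$. This gives $x'\in C_i$ and $z_s^j\in Z_j$ with
$$\lambda\cdot x^0+\lambda_ix'=h(t)+z_s^j.$$
Add $x'$ to player $i$'s payment, which preserves strict enforcement. Then add the constant vector $e$ that makes the flow equal to $v$, and call the result $\xi_s^j$. By (6),
$$\lambda\cdot e=\lambda\cdot v-\lambda\cdot u^*-\mathbb E\,h(t)\le-h(s).$$
This proves (a).

For $i\notin J$, let $\zeta_{s,i}$ be $x_i^0$ plus the constant that makes her flow $v_i$. If $J=\{j\}\subseteq I_+$, let $\zeta_{s,j}$ be a sufficiently negative constant. Then (b) and (c) hold.

It remains to define $\zeta_{s,i}$ for $i\in J$ when $J=I_-$. Write the minimization in (5) as a linear program with a free variable $\hat p$ and constraints
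$$p(t,m|s,d_i(r_i),r_{-i})=\hat p(t,m|r),\qquad i\in J.$$
Write optimal multipliers for these constraints as $\mu(r)\lambda_i\zeta_i^0(r,t,m)$. The Lagrangian is
$$\sum_{i\in J}\lambda_i\,\mathbb E^{\mu,d_i}[u_i+\zeta_i^0]+\sum_{r,t,m}\mu(r)\,\hat p(t,m|r)\Big[h(t)-\sum_{i\in J}\lambda_i\zeta_i^0(r,t,m)\Big].$$
Its infimum over $\hat p$ is finite, so the last bracket vanishes. Since $\lambda_i<0$, strong duality and (5) give
$$\sum_{i\in J}\lambda_i\bar v_i\ge\lambda\cdot v+h(s),\qquad\text{where }\ \bar v_i=\max_{d_i}\mathbb E^{\mu,d_i}[u_i+\zeta_i^0].$$
Set $\zeta_{s,i}=\zeta_i^0+v_i-\bar v_i$. Then (b) holds.

Given $r_i$, the plan $b_i$ is independent of the other instructions. By (1), any rule for choosing a plan given $\ell_i$ therefore yields the same payoff as some manipulation. This proves (c).

**Case 2: $\lambda$ has one nonzero coordinate $\lambda_i$.** By homogeneity we may assume $\lambda_i=\pm1$. Let $J=\emptyset$. For $\mu_{-i}\in\Delta(A_{-i})$, put
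$$R(\mu_{-i})=\max_{a_i}\mathbb E\big[u_i+\lambda_ih(t)\,\big|\,s,a_i,\mu_{-i}\big].$$
Then $\max_{\mu_{-i}}\lambda_iR(\mu_{-i})\ge\Phi_\lambda h(s)$. For $\lambda_i=1$ this is an equality. For $\lambda_i=-1$ it holds because $D_s(\lambda)$ contains all constant manipulations.

Choose a full-support $\mu_{-i}$ with $\lambda_iR(\mu_{-i})>\lambda\cdot v+h(s)$, and let $a_i^*$ attain $R(\mu_{-i})$. Draw $r_i$ independently of $r_{-i}$. Let it equal $a_i^*$ with probability $1-\varepsilon$ and be uniform otherwise.

When $r_i=a_i^*$, instruct the truthful plan $a_i^*$ and pay $\lambda_ih(t)$. When $r_i\ne a_i^*$, use the mimic and payment of Lemma 2, and shift the payment by a constant so that $\lambda_i$ times it is at most $h(t)$. These choices do not depend on $\varepsilon$, and they make obedience optimal for $i$.

Her flow tends to $R(\mu_{-i})$ as $\varepsilon\to0$. So for small $\varepsilon$, adding the constant that makes her flow $v_i$ gives (b). For the other players, use Lemma 2 and adjust the constants to obtain (c). ∎

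We now combine these payments over a block of $T$ periods. The *record* of a block is the sequence of its states, instructions and reports. Let $T_\delta=\sum_{n=1}^T\delta^{n-1}$.

**Proposition 1.** *Suppose $\lambda\cdot v<k(\lambda)$. There are $T$, a protocol for each state, and uniformly bounded functions $X^\delta$ from records to $\mathbb R^N$, such that for all $\delta$ close to $1$:*

1. *$\lambda\cdot X^\delta\le0$ on every record;*
2. *in the $T$-period game with these protocols and payoffs $\sum_n\delta^{n-1}u(s^n,a^n)+X^\delta$, obedience is a Nash equilibrium from every initial state, with payoff $T_\delta v$.*

*Proof.* Choose $v'$ with $\lambda\cdot v<\lambda\cdot v'<k(\lambda)$, and apply Lemma 4 to $v'$. Let $K>0$ bound the absolute values of $h$, of the $z_s^j$, of the coordinates of $v'$, and of any stage payoff plus payment. Let $c>0$ be a lower bound on the loss from using a plan that is not a twin, under any of the $\xi_s^j$.

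**The payments.** In every period the mediator uses the protocol of the current state, with fresh randomness. It divides the block into phases, one for each member of $J$ in a fixed order, followed by a final phase.

In $j$'s phase the payments are $\xi_s^j$. The phase ends as soon as the sum of $z_s^j$ over its periods exceeds $T^{2/3}$. In the final phase the payments are $\zeta_s$. The players are not told the phase, and the law of the instructions does not depend on it.

Let $x^n$ be the payment vector of period $n$. The terms in $h$ telescope, so on every record
$$\sum_{n=1}^T\lambda\cdot x^n\le2K+N(T^{2/3}+K).\tag{7}$$
For now, let the players maximize $\sum_n\delta^{n-1}(u_i+x_i^n)$.

**Players outside $J$.** Conditional on the entire past, such a player $i$ expects at most $v_i'$ in each period. She expects exactly $v_i'$ if she obeys. So obedience is optimal.

**Players in $J$.** Fix $j\in J$. A pure strategy of $j$ selects a plan in each period as a function of her private history and current instruction. Call it a *twin strategy* if it always selects a twin. All twin strategies induce the same law of the record and the same expected stage payoffs as obedience. They are therefore exactly as good as obedience.

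Fix a twin strategy, and condition on $j$'s complete private history in the block, including the states. The probability of a play is a product over periods. Hence the pairs $(\ell_{-j}^n,m_{-j}^n)$ are conditionally independent across $n$. By (2), the values of $z_{s^n}^j$ are then conditionally independent with mean zero.

The final phase is reached only if their sum over some interval of periods exceeds $T^{2/3}$. By Hoeffding's inequality, the conditional probability of this event is at most
$$\epsilon_T=T^2\exp\big(-T^{1/3}/(2K^2)\big).\tag{8}$$
The same bound holds conditional on any shorter private history.

Now let $\sigma$ be any pure strategy. Let $\sigma'$ follow $\sigma$ until $\sigma$ first selects a plan that is not a twin, and obey from then on. Then $\sigma'$ is a twin strategy. Condition on a private history, in period $n$, at which the two strategies first differ.

- In period $n$, $\sigma$ loses at least $c$ unless the final phase has begun. In that case it gains at most $2K$.
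- In each later period, $\sigma$ yields at most $v_j'$ in expectation, by (a) and (c). The strategy $\sigma'$ yields at least $v_j'-2K\epsilon_T$, by (a) and (8).

So the conditional gain of $\sigma$ over $\sigma'$ is at most
$$\delta^{n-1}\big[-c(1-\epsilon_T)+2KT\epsilon_T\big].$$
This is negative for large $T$, for all $\delta$. Thus obedience is optimal for $j$.

**The budget.** Under obedience, each player's payoff is within $2KT\epsilon_T$ of $T_\delta v_i'$. Define
$$X^\delta=\sum_n\delta^{n-1}x^n+e^\delta(s^1),$$
where the constant $e^\delta(s^1)$ makes the payoff vector exactly $T_\delta v$. It does not affect incentives. At $\delta=1$, (7) gives
$$\lambda\cdot X^1\le2K+N(T^{2/3}+K)+2KT\epsilon_T\|\lambda\|_1-T\,\lambda\cdot(v'-v),$$
which is negative for large $T$. Fix such a $T$. There are finitely many records, so $\lambda\cdot X^\delta\le0$ for all $\delta$ close to $1$. ∎

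*Proof of Theorem 1.* Part 1 follows from Lemma 1. Appendix A.2 chains the blocks of Proposition 1 together. It shows that every compact subset of the interior of $\mathcal H$ lies in $\bigcap_sE^\delta(s)$ for all $\delta$ close to $1$. Since $\mathcal H$ is compact and convex with nonempty interior, part 2 follows.

Under the hypothesis of part 3, Lemma 1 shows that every limit point of the uniformly bounded sets $\bar E^\delta(s)$ lies in $\mathcal H$. Together with part 2, this proves part 3. ∎

## 5. The Value of Monitoring

### 5.1 Signed Garbling and the Limit Set

**Theorem 2.** *Let $\Pi$ be a signed garbling of $\Pi'$. Then $\mathcal H(\Pi)\subseteq\mathcal H(\Pi')$. If Assumption 1 holds for $\Pi$, it also holds for $\Pi'$. If, in addition, $\mathcal H(\Pi)$ has nonempty interior, then*
$$\lim_{\delta\to1}\bigcap_sE^\delta(s;\Pi)\subseteq\lim_{\delta\to1}\bigcap_sE^\delta(s;\Pi').$$

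*Proof.* See Appendix A.3. ∎

In particular, two structures that are signed garblings of each other have the same set $\mathcal H$. The strict gains from reducing invertible noise that Kim and Obara find are thus specific to public strategies.

The order is tight in the following sense. Let $f$ and $f'$ be experiments on a finite set $\Theta$, written as matrices. Suppose that actions determine a distribution on $\Theta$, about which the experiment produces the public signal of a repeated game. If $f=\Gamma f'$ for a real matrix $\Gamma$, Theorem 2 applies to every such game.

Otherwise, some vector lies in the kernel of $f'$ but not in that of $f$. Its entries sum to zero, so there are $\tau_0,\tau_1\in\Delta(\Theta)$ that $f$ distinguishes and $f'$ does not. Consider the prisoners' dilemma $u_i=2a_j-a_i$ with $a_i\in\{0,1\}$, in which the actions generate the distribution
$$\tau_0+\tfrac12(a_1+a_2)(\tau_1-\tau_0).$$
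Under $f$ the folk theorem holds, by Theorem 3 below. Under $f'$ the signal is uninformative, and the only equilibrium payoff is $(0,0)$.

### 5.2 Efficiency and the Folk Theorem

Suppose the game is irreducible. Let $F$ be the polytope of long-run average payoffs of stationary policies $(\mu_s)\in\Delta(A)^S$. Let $e_i$ be the $i$th unit vector and put $\underline v_i=-k(-e_i)$. This is player $i$'s long-run minmax payoff when her opponents can correlate their actions.

**Theorem 3.** *Suppose the game is irreducible.*

1. *We have $\mathcal H\subseteq F$. Under Assumption 1, every Pareto efficient point of $F$ that weakly dominates a point of $\mathcal H$ belongs to $\mathcal H$. Hence the Pareto frontier of $\mathcal H$ lies on that of $F$.*
2. *Suppose detectability holds. Suppose also that either $N=2$, or any two indistinguishable manipulations of distinct players always take the recommended actions. Then $\mathcal H=\{v\in F:v\ge\underline v\}$.*

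*Proof.* See Appendix A.4. ∎

With $n$ actions per player, pairwise full rank requires at least $2n-1$ pairs of states and signals. With a mediator, two states and no signals generically suffice.

**Corollary 1.** *Suppose $|S|\ge2$ and every player has $n\ge2$ actions. There is an open set of transition laws, of full measure, on which*
$$\mathcal H=\{v\in F:v\ge\underline v\}$$
*for every payoff function and every monitoring structure. If this set has nonempty interior, it is the limit of $E^\delta(s)$ for every $s$.*

*Proof.* See Appendix A.5. ∎

### 5.3 Application: Partnership Game

Each of $N$ agents works or shirks in an irreducible stochastic game with public monitoring. The law of $(t,y)$ depends on actions only through total effort. At each state, some event about $(t,y)$ has a probability that increases strictly with total effort. Kim and Obara show that, in partnerships with such anonymous signals, the best strongly symmetric payoff can depend strictly on likelihood ratios.

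Detectability holds here. If $N\ge3$, the majority report reveals the true signal under any unilateral manipulation. Consider a profile at which $i$ is told to work and $j$ to shirk. Disobedience by $i$ lowers the probability of the event, whereas disobedience by $j$ raises it. Indistinguishable manipulations of $i$ and $j$ must therefore obey these recommendations. Exchanging the roles of $i$ and $j$ covers the remaining recommendations.

By Theorem 3, $\mathcal H=\{v\in F:v\ge\underline v\}$ for every $N\ge2$, however weak the signal is.

## 6. Communication without a Mediator

Suppose there is no mediator. Instead, before each period the players can exchange private messages and public announcements for finitely many rounds.

**Proposition 2.** *Suppose $N\ge4$ and the probabilities $p(t,y|s,a)$ are rational. Then Theorem 1 holds with $E^\delta(s)$ and $\bar E^\delta(s)$ replaced by the set of Nash equilibrium payoffs attainable with such cheap talk.*

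*Proof.* See Appendix A.6. ∎

The proof uses secure multiparty computation, following the approach to replacing mediators in Abraham, Dolev, Gonen and Halpern (2006).

## 7. Conclusion

When patient players can communicate, the limit payoff set of a stochastic game is determined by the deviations that cannot be detected and those that cannot be attributed. The precision of the signals does not otherwise matter. For generic transitions with equally many actions per player, the state alone supplies all the information that is needed.

Assumption 1 cannot simply be dropped. In the prisoners' dilemma of Section 5.1 with uninformative signals, $\mathcal H$ contains a neighborhood of $(1/2,1/2)$, but the only equilibrium payoff is $(0,0)$. We do not have a characterization for games with hidden externalities. We also leave open which limit is obtained by cheap talk among two or three players.

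## A. Appendix: Omitted Proofs

### A.1 Proof of Lemma 1

*Part 1.* Take a direct mediator, and let $(d_s)_s$ be a stationary optimal strategy of the minimizer in the auxiliary game. For $i\in I_-$, let $v_i'$ be $i$'s payoff from applying $d_{s,i}$ whenever the state is $s$. Then $v_i\ge v_i'-\varepsilon$.

The process of states, recommendations and reports has the same law under each of these deviations. If $I_+\ne\emptyset$, this is also its law under obedience. Therefore
$$\sum_{i\in I_+}\lambda_iv_i+\sum_{i\in I_-}\lambda_iv_i'$$
is the payoff of a history-dependent strategy of the maximizer against $(d_s)_s$. It is at most $V_\delta(s;\lambda)$, which gives the claim.

*Part 2.* For $h=\delta V_\delta/(1-\delta)$, Shapley's equation reads $\Phi_\lambda h-h=V_\delta$. Hence $\min_sV_\delta(s;\lambda)\le k(\lambda)$.

Conversely, suppose $\Phi_\lambda h-h\ge\gamma$ at all states. By playing optimally in $\Phi_\lambda h$, the maximizer obtains an expected stage payoff of at least $\gamma+\mathbb E[h(s^n)-h(s^{n+1})]$ in period $n$. Summing gives $V_\delta\ge\gamma-2(1-\delta)\|h\|_\infty$ at all states.

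*Part 3.* Fix a state $t$. Put $S_0=\{t\}$ and
$$S_{n+1}=S_n\cup\{s:q(S_n|s,a)>0\text{ for all }a\}.$$
If these sets stabilized at a proper subset of $S$, its complement would be closed under some pure stationary profile. So they reach $S$. The expected time to reach $t$ is therefore bounded, uniformly over all ways of choosing actions.

Transitions in the auxiliary game are mixtures of the $q(\cdot|s,a)$. Stopping optimal play when it reaches $t$ gives $|V_\delta(s;\lambda)-V_\delta(t;\lambda)|=O(1-\delta)$. Now apply part 2. ∎

### A.2 Completion of the Proof of Theorem 1

A compact subset of the interior of $\mathcal H$ is covered by finitely many closed balls in that interior. So it suffices to treat one such ball $W$, with center $o$ and radius $\varrho$.

**Self-generation.** For each unit vector $\lambda$, choose $v$ with $\max_{w\in W}\lambda\cdot w<\lambda\cdot v<k(\lambda)$. Take the block given by Proposition 1. For a promised payoff $w\in W$, define the next promise as a function of the record:
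$$w'=w+\theta g,\qquad\theta=\frac{1-\delta^T}{\delta^T},\qquad g=w-v+\frac{X^\delta}{T_\delta}.$$
Then
$$(1-\delta)\sum_{n=1}^T\delta^{n-1}u(s^n,a^n)+\delta^Tw'=(1-\delta)\Big[\sum_{n=1}^T\delta^{n-1}u(s^n,a^n)+X^\delta\Big]+w-(1-\delta^T)v.$$
So with continuation payoffs $w'$, obedience is an equilibrium of the block and yields $w$ from every initial state.

For fixed $\lambda$, there are $K',\gamma>0$ such that $\|g\|\le K'$ and $\lambda\cdot g\le-\gamma$. These bounds hold for all $w\in W$, all records, and all $\delta$ close to $1$.

Let $w_0$ be a boundary point of $W$, and take $\lambda=(w_0-o)/\varrho$. For $w\in W$,
$$\|w'-o\|^2\le\varrho^2+2\theta\big(-\varrho\gamma+K'\|w-w_0\|\big)+\theta^2K'^2.$$
Hence $w'\in W$ for all $w\in W$ in a neighborhood of $w_0$ and all $\delta$ close to $1$. If $w_0$ is an interior point, the same conclusion holds for any $\lambda$, because $\theta\to0$.

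By compactness, finitely many blocks and a single threshold for $\delta$ serve all of $W$. Fix such a $\delta$, and assign one of these blocks to each promise.

**Strategies.** The mediator starts with any promise in $W$ and runs the assigned block. It then announces the record to everyone, updates the promise, and repeats.

A player obeys as long as she has obeyed so far in the current block. After deviating within a block, she plays optimally for the rest of that block against obedient opponents, given the continuation payoffs $w'$. She returns to obedience when the next block begins. By iteration and boundedness, the payoff from the start of each block equals its promise.

**Beliefs and sequential rationality.** Let all players tremble uniformly with vanishing probability. Take limit beliefs along a diagonal subsequence, so that beliefs are consistent. Given the promise and the state at the start of a block, play within the block does not depend on the earlier history.

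Consider an observation $(t,y_i)$ that is possible, given $i$'s action, for some actions of the others. By (1) and the full support of $\mu(\cdot|r_i)$, it has positive probability when the others obey. Thus, at every information set, player $i$ believes that the others have obeyed in the current block, and her beliefs about that block follow Bayes' rule.

If she has obeyed in the block, her history within it has positive probability. Obedience is then optimal from that history, because it is optimal at the start of the block. If she has not obeyed, her behavior is optimal by construction.

So no deviation confined to one block is profitable. By backward induction, neither is one confined to finitely many blocks, and discounting then rules out all deviations. Hence $W\subseteq E^\delta(s)$ for every $s$. ∎

### A.3 Proof of Theorem 2

We first record a fact that holds for any monitoring structure:
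$$\text{if }N=2\text{ and }\lambda_1,\lambda_2<0,\text{ then }\ k(\lambda)\ge|\lambda_1|\,k(-e_1)+|\lambda_2|\,k(-e_2).\tag{9}$$
To see this, suppose $\Phi_{-e_i}h_i-h_i\ge\gamma_i$ for $i=1,2$. Constant manipulations are available in direction $-e_i$. So at each $s$, the opponent $j$ of $i$ has a mixed action $\alpha_j$ with
$$\mathbb E[-u_i+h_i(t)\,|\,s,a_i,\alpha_j]\ge\gamma_i+h_i(s)\quad\text{for all }a_i.$$
Take $\mu=\alpha_1\times\alpha_2$ and $h=\sum_i|\lambda_i|h_i$. Indistinguishable manipulations induce the same law of $t$. Hence $\phi_s(\mu,d;h)\ge\sum_i|\lambda_i|\gamma_i+h(s)$ for every $d\in D_s(\lambda)$, which proves (9). These directions can therefore be omitted from the definition of $\mathcal H$.

Now consider a mimic under $\Pi'$. The other players report the true public signal. So the mimic's lottery over actions preserves the law of $(t,y')$. Applying $\Gamma_s$ shows that it preserves the law of $(t,y)$ under $\Pi$. With truthful reports, it is thus a mimic under $\Pi$. In particular, Assumption 1 passes from $\Pi$ to $\Pi'$.

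Next let $N\ge3$, and consider an indistinguishable family under $\Pi'$. The majority report is the true signal. So the actions prescribed by the members of the family induce the same law of $(t,y')$. Applying $\Gamma_s$ shows that the same actions, with truthful reports, form an indistinguishable family under $\Pi$. A family with one member is always indistinguishable.

Payoffs and transitions depend only on actions. In every direction that has not been omitted, the minimizer can therefore copy under $\Pi$ any choice available under $\Pi'$. Hence $k(\lambda;\Pi)\le k(\lambda;\Pi')$ in those directions, and $\mathcal H(\Pi)\subseteq\mathcal H(\Pi')$. The last claim follows from Theorem 1. ∎

### A.4 Proof of Theorem 3

The minimizer can always choose obedience. So if $\Phi_\lambda h-h\ge\gamma$, some policy $(\mu_s)$ satisfies
$$\gamma+h(s)\le\lambda\cdot u(s,\mu_s)+\mathbb E[h(t)|s,\mu_s]\quad\text{for all }s.$$
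Averaging with its invariant distribution gives $\gamma\le\max_{v\in F}\lambda\cdot v$. Hence $\mathcal H\subseteq F$.

Conversely, let $v\in F$ be generated by $(\mu_s)$. The induced chain is irreducible, so the Poisson equation
$$\lambda\cdot v+h(s)=\lambda\cdot u(s,\mu_s)+\mathbb E[h(t)|s,\mu_s]$$
has a solution $h$. It follows that
$$\lambda\cdot v\le k(\lambda)\quad\text{if obedience minimizes }\phi_s(\mu_s,\cdot\,;h)\text{ at every }s.\tag{10}$$

*Part 1.* Let $v$ be Pareto efficient in $F$, and let $v\ge w$ for some $w\in\mathcal H$. If $\lambda\le0$, then $\lambda\cdot v\le\lambda\cdot w\le k(\lambda)$.

Suppose $I_+\ne\emptyset$. An undetectable manipulation preserves the transitions and, by Assumption 1, the other players' payoffs. Every state has positive frequency. So a manipulation that is profitable against some $\mu_s$ would produce a Pareto improvement within $F$. There is none, and (10) applies. Thus $v\in\mathcal H$.

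Every point of $\mathcal H$ is weakly dominated by an efficient point of $F$, which gives the last claim.

*Part 2.* Leave aside the positive multiples of the $-e_i$ and the directions omitted by (9). In every other direction, each $d\in D_s(\lambda)$ takes the recommended actions. By (10), every $v\in F$ satisfies the constraints in these directions. The remaining constraints are $v_i\ge\underline v_i$. ∎

### A.5 Proof of Corollary 1

Fix a state $t_0$. For each state $s$, each pair $i\ne j$, and each action profile $a_{-ij}$ of the remaining players, form the $n\times n$ matrix
$$Q(a_i,a_j)=q(t_0|s,a_i,a_j,a_{-ij}).$$
Impose three conditions on $q$:

- All transition probabilities are positive.
- All the matrices $Q$ are invertible.
- If $N\ge3$, then for each $s,i,j$ and a fixed pair of distinct profiles $a_{-ij}$, with matrices $Q$ and $Q'$, the vectors $\mathbf 1,R\mathbf 1,\dots,R^{n-1}\mathbf 1$ span $\mathbb R^n$, where $R=Q'Q^{-1}$.

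The last two conditions say that certain rational functions of $q$ do not vanish. None of these functions is identically zero. For the third condition, take $Q$ to be a multiple of the identity and $Q'$ diagonal with distinct entries, which gives a Vandermonde determinant. So the conditions define an open set of full measure, and on it the game is irreducible.

Fix any monitoring structure. A manipulation of $i$ induces a stochastic matrix $M_i$ from recommendations to actions. If it is undetectable, it preserves the law of $t$, so $M_iQ=Q$. Hence $M_i$ is the identity, and detectability holds.

Let $N\ge3$, and take indistinguishable manipulations of $i$ and $j$. They induce the same law of $t$, so
$$M_iQ=QM_j^\top,\qquad M_iQ'=Q'M_j^\top.$$
These equations imply $M_iR=RM_i$. Since $M_i\mathbf 1=\mathbf 1$, the matrix $M_i$ fixes every vector $R^l\mathbf 1$. It is therefore the identity, and so is $M_j$. Now apply Theorems 3 and 1. ∎

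### A.6 Proof of Proposition 2

A direct mediator can simulate cheap talk, so the upper bounds continue to hold.

For the lower bound we use the theorem of Ben-Or, Goldwasser and Wigderson (1988); see Asharov and Lindell (2017) for a full proof. With $N\ge4$ players, every function on a finite domain can be evaluated by a finite procedure of private messages and public announcements with the following property. Whatever one player does, the joint law of her view and the others' outputs can be reproduced exactly in an ideal evaluation, in which she only chooses her own input and receives her own output. The property is preserved under sequential composition (Canetti 2000).

The protocols of Section 4 can be chosen with rational probabilities. The distributions $\mu$ are chosen from open sets of parameters. In Lemma 2, the mimic can be taken to be a basic optimal solution of a linear program over the vertex plans, and the constraints of that program are rational. Thus each step of the mediator within a block is a function of finitely many inputs and a uniform random integer.

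The players evaluate these steps securely. The random integer is the modular sum of independent uniform inputs, one from each player.

Between evaluations, the record is stored in shared form. Each of its symbols is the intercept of a random line over a sufficiently large finite field, and each player holds the value of the line at her own nonzero point. One value reveals nothing about the symbol. Since $N\ge4$, one incorrect value can be corrected.

Each evaluation takes the shares, the reports and the random inputs. It returns fresh shares and the next instructions. At the end of a block it returns the record to everyone, and each player computes the next promise.

In the ideal evaluation, a deviating player cannot bias the random integer or alter the stored record. She can only change her actions and reports, as she could against the mediator. Over any finite horizon, her payoff from a deviation is therefore the payoff of a deviation in the mediated game. By discounting, no deviation is profitable in the infinite game. ∎
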